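\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CI}{\mathcal C}
\newcommand{\Reg}{\mathcal R}
\newcommand{\F}{\mathcal F}

\title{\sc Exact Inference on Multiple Structural Breaks in Panels with Interactive Effects in Either the Errors or the Regressor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper shows that breaks in the slope of a panel regression can be tested for, counted and dated with finite-sample guarantees as soon as \emph{either} the errors \emph{or} the regressor consists of at most $R$ factors plus exogenous symmetric noise that is independent across units. The other variable is unrestricted, and the researcher need not know which is which. The guarantees hold for every $N$ and $T$ and any number of breaks, without conditions on factor strength, moments or serial correlation. Under fourth-moment, weak dependence and non-collinearity conditions, and for fixed $R$, the same procedure detects breaks and estimates slopes at the rates of an oracle who observes the heterogeneity. Symmetry can then be dropped when $T/N$ is small.
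\end{abstract}

\section{Introduction}

When an estimated relationship shifts, the shift may be in the relationship itself or in something that the researcher has failed to observe. Telling the two apart is the basic difficulty in the study of structural change with panel data, because the crises and policy interventions that move slopes tend to move unobserved heterogeneity as well.

The accepted remedy is to model the heterogeneity as interactive effects and to remove it before looking for breaks. Baltagi et al.\ (2016) and Karavias et al.\ (2023) do so with the cross-section averages of Pesaran (2006), and Li et al.\ (2016) with the principal components of Bai (2009). The most complete treatment is that of Ditzen, Karavias and Westerlund (2022), ``DKW'' henceforth, who carry the tests, break date estimator and confidence intervals of Bai and Perron (1998) over to panels.

Removing the factors takes strong conditions. DKW need a factor model for the errors and another for the regressors, no more factors than regressors, a rank condition on the average loadings, regimes whose lengths are proportional to $T$, and $T/N\to0$. Their guarantees are asymptotic, and in their application the sequential estimator of the number of breaks returns whatever maximum it is allowed. One would like to know that a reported break is real without having to believe that the heterogeneity has been estimated well, or even modelled correctly.

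To our knowledge, no such result is available even when the slope is constant. Zhu (2019) attains the rate $\sqrt{NT}$ with weak factors when the errors are independent and homoskedastic. Armstrong et al.\ (2022) allow more general errors and obtain asymptotically valid intervals, which have this rate when $N$ and $T$ are proportional. Both papers restrict the heterogeneity in the errors to be of low rank. Juodis and Weidner (2026) point out that one may instead restrict the regressor, but that the two restrictions lead to different estimators, those of Bai (2009) and Greenaway-McGrevy et al.\ (2012), for which they prove consistency. Arkhangelsky and Imbens (2022) and Abadie et al.\ (2024) propose treatment effect estimators that are consistent if one of two models is correct, although the normal approximation of the latter relies on rates for both. Inference that is valid under either of two models is known when the confounders are observed (Shah and B\"uhlmann, 2023), and exact tests are known when the nuisance term lies in a known linear space (Lei and Bickel, 2021, and Halkiewicz, 2026).

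The present paper gives a single procedure that is exact, doubly robust and rate-optimal. By ``exact'' we mean that error probabilities never exceed their nominal level in any finite sample. In the model of Section 2, either the errors or the regressor has at most $R$ factors. If it is the regressor, the errors may have full rank, trends and breaks of their own. Section 3 shows that under symmetric noise the procedure delivers exact tests, a lower confidence bound on the number of breaks, and simultaneous intervals for dates and slopes. For fixed $R$, and under regularity conditions, it finds every break of size $\Delta$ whose adjacent regimes have length at least $L$, provided that $L$ exceeds a constant and that $NL\Delta^2$ exceeds a multiple of $\log(2T/L)$. We show that these requirements cannot be weakened. With a constant slope, the interval has length of order $1/\sqrt{NT}$ under either model, whatever the ratio of $N$ to $T$.

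The factors are never estimated. Under either model, the matrix of cross-products between regressor and errors equals noise plus a matrix of rank at most $R$. We summarize it by the sum of the arctangents of the eigenvalues of its symmetric part. This sum is an odd function, and a perturbation of rank $R$ moves it by at most $\pi R$, however large the perturbation is. A sign test across groups of units is therefore exact.

Several ingredients are borrowed. Low rank of cross-moments underlies the estimator of Robertson and Sarafidis (2015). Rank inequalities for spectral statistics are standard (Bai and Silverstein, 2010). Intervals based on independent subsamples go back to Hartigan (1969); see also Kuchibhotla et al.\ (2024). Our passage from local intervals to statements about breaks follows Frick et al.\ (2014) and Fryzlewicz (2024), and we state the guarantees break by break, as in Verzelen et al.\ (2023). Skewness is handled by a variant of Lindeberg's method (Chatterjee, 2006).

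Section 4 concludes, and the Appendix contains all proofs.

\section{Model and assumptions}

\subsection{Model}

We observe $N$ units over $T$ periods. There are $k\ge0$ breaks at dates $T_1<\dots<T_k$, and with $T_0=0$ and $T_{k+1}=T$,
\begin{equation}\label{eq:y}
y_{i,t}=x_{i,t}'\beta_j+w_{i,t}\delta_j+e_{i,t}\qquad\text{for } T_{j-1}<t\le T_j,\quad j=1,\dots,k+1 .
\end{equation}
Here $w_{i,t}$ is the scalar regressor of interest, $x_{i,t}$ contains $p_x\ge 0$ controls, and $(\beta_j,\delta_j)\ne(\beta_{j+1},\delta_{j+1})$. We write $\Delta_j=\delta_{j+1}-\delta_j$. The number, dates and sizes of the breaks are unknown and unrestricted.

Within regime $j$ we entertain two models,
\begin{align}
e_{i,t}&=f_t'\gamma_i+v_{i,t},\tag{E}\\
w_{i,t}&=x_{i,t}'\theta_j+f_t'\gamma_i+v_{i,t},\tag{W}
\end{align}
where $f_t$ and $\gamma_i$ are $R\times1$. Some of their entries may be zero, so $R$ is only an upper bound on the number of factors. We call $v_{i,t}$ the \emph{noise}. The variable that is not modelled, $w_{i,t}$ under (E) and $e_{i,t}$ under (W), is called the \emph{free variable}.

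It is convenient to define the statistic before stating the assumptions. For a square matrix $B$ let $\sym(B)=(B+B')/2$, and for a symmetric $d\times d$ matrix $S$ with eigenvalues $\mu_1(S)\ge\dots\ge\mu_d(S)$ let
\begin{equation}
\phi(S)=\sum_{l=1}^d\arctan\mu_l(S).
\end{equation}
Fix a level $\alpha\in(0,1)$ and two constants, $\rho\in(0,1]$ and $\eta_0>0$. Exactness holds for all values of these constants.

A \emph{window} is a set of dates $I=\{a\ell+1,\dots,(a+1)\ell\}\subset\{1,\dots,T\}$, where $\ell$ is a power of two and $a\ge0$ is an integer. For a window of length $\ell$, put
\begin{equation}\label{eq:G}
G=\Big\lceil4\log\frac{4T^2}{\alpha\ell^2}\Big\rceil,\quad n=\lfloor N/G\rfloor,\quad D=\max\{n,\ell\},\quad d=\min\{n,\ell,\lfloor\rho D\rfloor\},
\end{equation}
and $\eta=\eta_0\sqrt{Dd}$. Windows with $d=0$ are discarded. Split the first $Gn$ units into $G$ groups of $n$ consecutive units. Group $g$ supplies one $D\times d$ \emph{block} of each variable. If $n\ge\ell$, its rows are the units of the group and its columns are the first $d$ dates of $I$. If $n<\ell$, its rows are the dates of $I$ and its columns are the first $d$ units of the group.

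Let $Y_g$, $W_g$, $E_g$ and $V_g$ be the blocks of $y$, $w$, $e$ and $v$. Let $M_g$ be the orthogonal projector onto the complement of the span of the $p_xd$ columns of the blocks of the controls, and let $\tilde W_g=M_gW_g$. The statistic for a candidate slope $b$ is
\begin{equation}\label{eq:stat}
\Phi_g(b)=\phi(S_g(b)),\qquad S_g(b)=\eta^{-1}\sym\big(\tilde W_g'(Y_g-bW_g)\big).
\end{equation}
Since $\tilde W_g'W_g=\tilde W_g'\tilde W_g$ is positive semidefinite, $\Phi_g$ is non-increasing in $b$.

Suppose that $I$ lies in regime $j$. Then $\tilde W_g'(Y_g-\delta_jW_g)=W_g'M_gE_g$. Let $L_g$ be the block of $f_t'\gamma_i$, and let $Q_g$ be the projected block of the free variable: $Q_g=M_gW_g$ under (E) and $Q_g=M_gE_g$ under (W). Substituting for $E_g$ under (E) and for $W_g$ under (W), and using $\sym(B')=\sym(B)$, we obtain in both cases
\begin{equation}\label{eq:key}
S_g(b)=S_g^0+\eta^{-1}\sym(Q_g'L_g)+(\delta_j-b)\eta^{-1}\tilde W_g'\tilde W_g,\qquad S_g^0=\eta^{-1}\sym(Q_g'V_g).
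\end{equation}
The matrix $Q_g'L_g$ has rank at most $R$. That the two models lead to the same identity is the source of double robustness.

\subsection{Assumptions}

We write $\|\cdot\|$ for the Euclidean and Frobenius norms, $\|\cdot\|_{op}$ for the spectral norm, and $\succeq$ for the semidefinite order. A \emph{segment} $J$ is a set of consecutive dates, and $|J|$ is its number of elements. We set
\[
\lambda(\ell)=\log\frac{2T}{\alpha\ell}.
\]

\begin{assumption}[One factor model]\label{a:model}
In each regime $j$, at least one of (E) and (W) holds, and there is a $\sigma$-field $\F_j$ such that:
\begin{enumerate}[(i)]
\item the controls, the free variable and $f_t'\gamma_i$ in that regime are $\F_j$-measurable;
\item the vectors $v_i=(v_{i,t})_{T_{j-1}<t\le T_j}$ are independent across $i$, given $\F_j$.
\end{enumerate}
\end{assumption}

\begin{assumption}[Symmetry]\label{a:sym}
Given $\F_j$, $v_i$ and $-v_i$ have the same distribution.
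\end{assumption}

\begin{assumption}[Weak dependence]\label{a:lin}
In each regime, $v_{i,t}=\sum_{s\in\mathbb Z}c_{i,t,s}\xi_{i,s}$. Given $\F_j$, the $\xi_{i,s}$ are independent with mean zero and fourth moment at most one. The $c_{i,t,s}$ are $\F_j$-measurable, with $\sum_s|c_{i,t,s}|\le\sigma$ for all $i$ and $t$, and $\sum_t|c_{i,t,s}|\le\sigma$ for all $i$ and $s$.
\end{assumption}

Assumption \ref{a:model} lets the factors, the loadings and even the identity of the correct model change from one regime to the next. If both models hold, we fix one of them. The factors may be strong, weak or non-stationary, and may depend on the free variable in any way. Beyond exogeneity of the noise, the free variable is unrestricted. Under (W), the errors may for instance contain any number of factors, or any function of the controls.

Assumption \ref{a:sym} is all that exactness requires in addition. Some restriction on shape is needed even for inference on a mean (Bahadur and Savage, 1956). This one permits arbitrary heteroskedasticity, unit roots and infinite variances. Factors whose loadings are symmetric, independent across $i$ and independent of everything else can be absorbed in $v_i$, so they do not count towards $R$. Under (E), the same is true of symmetric random slopes. If the $v_i$ are skewed but identically distributed given $\F_j$, differencing the units in pairs restores symmetry.

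Assumption \ref{a:lin} is used to bound lengths and to dispense with symmetry. It covers stable ARMA processes with heterogeneous parameters and variances, and also conditionally independent binary regressors whose probabilities form a matrix of rank $R$.

For the same two purposes we need a moment condition and a non-collinearity condition. Given constants $K>0$, $\kappa\in(0,1]$ and $d_0\ge1$, let $\Reg$ be the event that the following hold for every window that lies within a regime.
\begin{enumerate}
\item[(R1)] For all but at most $G/50$ groups, the average fourth power of the entries of $Q_g$ is at most $K^4$.
\item[(R2)] If $d\ge d_0$, then for all but at most $G/50$ groups, $\tilde W_g$ has at least $\kappa d$ singular values of size $\kappa\sqrt D$ or more.
\end{enumerate}
Condition (R2) says that the regressor is not itself of low rank once the controls are projected out, and it can be checked in the data. The next result gives simple sufficient conditions.

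\begin{proposition}\label{p:reg}
\begin{enumerate}[(a)]
\item (R1) always holds if $p_x=0$ and the free variable is bounded by $K$ in absolute value. It holds with probability at least $1-\alpha/2$ if, given some $\sigma$-field of common shocks, $Q_1,\dots,Q_G$ are independent in each window and their entries have fourth moments at most $3^{-50}K^4$.
\item Let $\rho\le1/(4p_x+4)$ and $w_{i,t}=w^\circ_{i,t}+\sigma_0z_{i,t}$, where $\sigma_0>0$ and the $z_{i,t}$ are independent standard normal and independent of $(w^\circ,x)$. Then (R2) holds with probability at least $1-\alpha/2$, for $\kappa=\min\{1,\sigma_0/4\}$ and an absolute constant $d_0$.
\end{enumerate}
\end{proposition}

In (b), $w^\circ$ is arbitrary. Any independent Gaussian component whose covariance matrix has eigenvalues bounded away from zero can be written in this form.

\section{The procedure and its finite-sample properties}

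\subsection{Testing for structural breaks}

We reject a slope in a window when seven eighths of the groups find it too small, or seven eighths find it too large. The slopes that survive are
\begin{equation}\label{eq:CI}
\CI_I=\Big\{b:\ \#\{g:\Phi_g(b)>\pi(R+1)\}<\tfrac78G\ \text{ and }\ \#\{g:\Phi_g(b)<-\pi(R+1)\}<\tfrac78G\Big\}.
\end{equation}
By monotonicity, $\CI_I$ is an interval whose endpoints can be found by bisection. For a segment $J$, let $\CI(J)$ be the intersection of the $\CI_I$ over all windows $I\subset J$, with $\CI(J)=\mathbb R$ if there are none. Define the event
\[
\mathcal A=\{\delta_j\in\CI(J)\text{ for every $j$ and every segment $J$ within regime $j$}\}.
\]

\begin{theorem}\label{t:exact}
Under Assumptions \ref{a:model} and \ref{a:sym}, $P(\mathcal A)\ge1-\alpha$ for all $N$ and $T$.
\end{theorem}

Call a segment $J=\{t_1,\dots,t_2\}$ \emph{significant} if $\CI(J)=\emptyset$, and let $B(J)=\{t_1,\dots,t_2-1\}$. On $\mathcal A$, a significant segment cannot lie within a regime, so $B(J)$ contains a break date. This suggests the following algorithm.

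\bigskip
\noindent\textbf{Break detection algorithm:}
\begin{enumerate}
\item Compute $\CI_I$ for every window, and hence $\CI(J)$ for every segment.
\item List the significant segments from shortest to longest, breaking ties by starting date.
\item Go down the list, and keep $J$ if $B(J)$ is disjoint from $B(J')$ for every $J'$ already kept.
\item Report the number $\hat k$ of kept segments and their sets $B(J)$, denoted $\hat B_1,\dots,\hat B_{\hat k}$ in chronological order.
\end{enumerate}

There are fewer than $2T$ windows, and all the intersections can be formed recursively in $O(T^2)$ operations. Neither a trimming fraction nor a maximum number of breaks has to be chosen.

\begin{corollary}\label{c:test}
Under Assumptions \ref{a:model} and \ref{a:sym}, with probability at least $1-\alpha$, each of $\hat B_1,\dots,\hat B_{\hat k}$ contains a break date and $\hat k\le k$.
\end{corollary}

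The hypothesis of no break is rejected when $\hat k\ge1$, and the hypothesis of at most $k_0$ breaks when $\hat k>k_0$. These tests have level $\alpha$ jointly over all $k_0$, so no allowance for sequential testing is needed. Since $\mathcal A$ covers all segments at once, $\CI(J)$ also remains valid when a break-free segment $J$ is selected using the data.

If several coefficients are of interest, each regressor can take the role of $w$ in turn, with $\alpha$ divided among them and a segment counted as significant if it is so for any of them. Model (E) then applies to all of them at once.

We next remove symmetry. Put $\tau=\sigma K/\eta_0$.

\begin{theorem}\label{t:skew}
There is an absolute constant $c_0>0$ with the following property. If Assumptions \ref{a:model} and \ref{a:lin} hold and
\begin{equation}\label{eq:skew}
(\tau^3+\tau^4)^2\min\Big\{\rho,\ \frac TN\log\frac2\alpha\Big\}\le c_0,
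\end{equation}
then $P(\mathcal A\cap\Reg)\ge P(\Reg)-\alpha$.
\end{theorem}

For fixed $\alpha$ and $\tau$, \eqref{eq:skew} eventually holds when $T/N\to0$, which is the case studied by DKW. For any other panel shape it holds if $\rho$ is small enough or $\eta_0$ is large enough.

\subsection{Slope and breakpoint estimation}

Validity alone would be cheap, since the whole real line is a valid interval. We now show that the intervals are short. The constants $C_1,C_2\ge1$ below depend only on $\sigma$, $K$, $\kappa$, $d_0$, $\rho$ and $\eta_0$.

\begin{theorem}\label{t:length}
Let Assumptions \ref{a:model} and \ref{a:lin} hold. Outside an event of probability at most $\alpha/2$, the following is true on $\Reg$. For every $j$, and every segment $J$ within regime $j$ such that $|J|\ge C_1(R+1)$ and $N\ge C_1(R+1)\lambda(|J|)$,
\begin{equation}\label{eq:rad}
\CI(J)\subset\big[\delta_j-r(|J|),\ \delta_j+r(|J|)\big],\qquad r(\ell)=C_1(R+1)\sqrt{\frac{\lambda(\ell)}{N\ell}} .
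\end{equation}
\end{theorem}

Suppose that there are no breaks and that $\alpha$ is fixed. Theorems \ref{t:exact} and \ref{t:length} then give an exact interval of length $O((R+1)/\sqrt{NT})$ as soon as $N$ and $T$ both exceed a multiple of $R+1$. The case of fixed $T$ is included. Under (W) with no controls, the errors may be any bounded matrix whatsoever.

Turning to the breaks, let $L_j=\min\{T_j-T_{j-1},T_{j+1}-T_j\}$, and call break $j$ \emph{detectable} if
\begin{equation}\label{eq:det}
L_j\ge C_2(R+1)\qquad\text{and}\qquad NL_j\Delta_j^2\ge C_2(R+1)^2\lambda(L_j).
\end{equation}
The $j$-th regime is estimated by $\hat J_j=\{\max\hat B_{j-1}+1,\dots,\min\hat B_j\}$, with the conventions $\max\hat B_0=0$ and $\min\hat B_{\hat k+1}=T$.

\begin{theorem}\label{t:date}
Let Assumptions \ref{a:model} and \ref{a:lin} hold, together with either Assumption \ref{a:sym} or \eqref{eq:skew}, and let $N\ge C_2(R+1)\log(2T/\alpha)$. With probability at least $P(\Reg)-2\alpha$, both of the following are true.
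\begin{enumerate}[(a)]
\item Every detectable break $T_j$ lies in one of the reported sets. That set contains no other break, and its number of dates is at most
\begin{equation}\label{eq:len}
C_2\Big(R+1+\frac{(R+1)^2\log(2T/\alpha)}{N\Delta_j^2}\Big).
\end{equation}
\item If $k\ge1$ and all breaks are detectable, then $\hat k=k$, and for every $j$ the interval $\CI(\hat J_j)$ contains $\delta_j$ and has length at most $4r(T_j-T_{j-1})$.
\end{enumerate}
\end{theorem}

Part (a) holds for each detectable break even if other breaks are too small to be found. For an asymptotic reading of (b), let $R$ be fixed, $T\to\infty$, $\alpha=1/T$, $P(\Reg)\to1$ and $N/\log T\to\infty$. Then $P(\hat k=k)\to1$ whenever $\min_jL_j\to\infty$ and $\min_jNL_j\Delta_j^2/\log T\to\infty$. The regimes may therefore grow arbitrarily slowly, and the number of breaks may be almost as large as $T$.

\subsection{Optimality}

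For a path of slopes $\mathbf b=(b_1,\dots,b_T)$, let $P_{\mathbf b}$ be the distribution of the data when $y_{i,t}=w_{i,t}b_t+e_{i,t}$ and all $w_{i,t}$ and $e_{i,t}$ are independent standard normal. There is then no heterogeneity to remove. Call a data generating process \emph{admissible} if it satisfies Assumptions \ref{a:model}--\ref{a:lin} under both (E) and (W). Each $P_{\mathbf b}$ comes from an admissible process, to which Proposition \ref{p:reg} applies when $\rho\le1/4$.

\begin{theorem}\label{t:lower}
\begin{enumerate}[(a)]
\item Let $1\le L\le T/2$ be an integer, $N\ge\log(2T)$ and $\Delta\ne0$. Suppose that $L\le R$ or $NL\Delta^2\le\log(2T/L)/48$. Then any test of no break that has level $\alpha$ over admissible processes has power at most $\alpha+1/4$ against some $P_{\mathbf b}$ with one or two breaks, each of size $|\Delta|$, and all regimes of length at least $L$.
\item Suppose that $\mathbf b$ and $\mathbf b^*$ differ on at most $R$ dates, or that $N\|\mathbf b-\mathbf b^*\|^2\le1/4$. Then some admissible process with slopes $\mathbf b^*$ generates data within total variation distance $1/4$ of $P_{\mathbf b}$.
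\end{enumerate}
\end{theorem}

Fix $R$ and $\alpha$. By (a), the detectability condition \eqref{eq:det} is necessary up to constants. By (b), the slope of a regime of length $\ell$ cannot be estimated more precisely than $1/\sqrt{N\ell}$, which matches \eqref{eq:rad} for regimes of length proportional to $T$. Exactness and double robustness therefore cost nothing in terms of these rates.

Part (b) also shows that a break cannot be dated more precisely than a multiple of $R+1/(N\Delta^2)$ periods, which matches \eqref{eq:len} up to the logarithm. The term $R$ is present however large $N$ is, because $R$ factors can imitate any change in the slope that lasts $R$ periods. Consistent estimation of the break date itself, as in DKW, thus depends on restrictions on the factors beyond their number.

\section{Conclusions}

To distinguish slope breaks from unobserved heterogeneity, it is not necessary to estimate the heterogeneity, nor to assume that it has few factors. A bound on the number of factors in either the errors or the regressor is enough. One procedure then gives exact inference under symmetric noise, and attains the optimal detection rate under regularity conditions.

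The intervals are conservative, and we have neither optimized the constants nor studied them by simulation. The dependence on $R$ in \eqref{eq:rad} and the logarithm in \eqref{eq:len} have not been shown to be necessary. Finally, the noise is strictly exogenous and independent across units, so lagged dependent variables are not covered.

\appendix
\section{Proofs}

By \eqref{eq:G}, $e^{-G/4}\le\alpha\ell^2/(4T^2)$. There are at most $T/\ell$ windows of length $\ell$, and the possible lengths sum to less than $2T$. Also $G\le8\lambda(\ell)+1$ and $\lambda(\ell)\ge\log2$. Hence
\begin{equation}\label{eq:union}
\sum_{\text{windows}}e^{-G/4}\le\frac\alpha2,\qquad G\le10\lambda(\ell),\qquad n\ge\frac N{20\lambda(\ell)}\ \text{ whenever } n\ge1 .
\end{equation}
We use two bounds for the number $Z$ of occurrences among $G$ independent events:
\begin{align}
P(Z\ge7G/8)&\le e^{-G/4}\quad\text{if their average probability is at most }0.54,\label{eq:bin1}\\
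P(Z\ge G/50)&\le e^{-G/4}\quad\text{if each has probability at most }3^{-50}.\label{eq:bin2}
\end{align}
The first is Theorem 1 of Hoeffding (1963), whose exponent is at least $G$ times $\frac78\log\frac{7/8}{0.54}+\frac18\log\frac{1/8}{0.46}>\frac14$. For the second, a union bound over subsets of size $\lceil G/50\rceil$ gives $2^G3^{-G}\le e^{-G/4}$.

\begin{lemma}\label{l:det}
Let $S$ and $S^*$ be symmetric $d\times d$ matrices.
\begin{enumerate}[(a)]
\item $\phi(-S)=-\phi(S)$, and $\phi(S^*)\ge\phi(S)$ if $S^*\succeq S$.
\item If $B$ has rank at most $R$, then $|\phi(S+\sym(B))-\phi(S)|\le\pi R$.
\item If $\Pi$ is an orthogonal projector of rank $m\ge1$, $\|S\|\le a\sqrt m$ and $0\le t\le1$, then $\phi(S+t\Pi)-\phi(S)\ge mt/(1+(a+1)^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $\arctan$ is odd and increasing, and eigenvalues are monotone in the semidefinite order.

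For (b), we may assume $R<d$, since $|\phi|\le\pi d/2$. Write $B=B_1B_2'$, where both factors have $R$ columns. Then $\sym(B)\preceq B_+=(B_1+B_2)(B_1+B_2)'/4$, which has rank at most $R$. By Weyl's inequality, $\mu_{l+R}(S+B_+)\le\mu_l(S)$ for $l\le d-R$. Thus
\[
\phi(S+\sym(B))\le\phi(S+B_+)\le\frac{\pi R}2+\sum_{l\le d-R}\arctan\mu_l(S)\le\phi(S)+\pi R .
\]
Applying this to $-S$ and $-B$ gives the lower bound.

For (c), let $A=S+u\Pi$ with $0\le u\le1$, so that $\|A\|\le(a+1)\sqrt m$. Let $z_1,\dots,z_m$ be an orthonormal basis of the range of $\Pi$. Two applications of Jensen's inequality give
\[
\frac{d}{du}\phi(S+u\Pi)=\sum_{l=1}^mz_l'(I_d+A^2)^{-1}z_l\ge\sum_{l=1}^m\frac1{1+\|Az_l\|^2}\ge\frac m{1+\|A\|^2/m}.
\]
Integrate over $[0,t]$.
\end{proof}

The next lemma is the main probabilistic step. Although $\phi(S_g^0)$ is a sum of $d$ terms, it is of order one, and it is nearly symmetric when $d/D$ is small. No bound on the spectral norm of $Q_g$ is assumed, which is what allows the free variable to be strongly dependent.

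\begin{lemma}\label{l:prob}
Let Assumptions \ref{a:model} and \ref{a:lin} hold, and consider a block within regime $j$ for which the average fourth power of the entries of $Q_g$ is at most $K^4$. Conditionally on $\F_j$:
\begin{enumerate}[(a)]
\item $E\|S_g^0\|^2\le\tau^2d$;
\item $\operatorname{var}\phi(S_g^0)\le5(\tau^2+\tau^4)$;
\item if the first four derivatives of $\psi$ are continuous and bounded by $A$ in absolute value, then
\[
\big|E\psi(\phi(S_g^0))-E\psi(-\phi(S_g^0))\big|\le5A(\tau^3+\tau^4)\sqrt{d/D}.
\]
\end{enumerate}
In particular, $E\phi(S_g^0)^2$ is bounded by a constant that depends only on $\tau$.
\end{lemma}

\begin{proof}
We drop the subscript $g$. The series in Assumption \ref{a:lin} converge in mean square, and $\phi$ is bounded and continuous, so it suffices to treat finitely many innovations.

\emph{Step 1: Sums over innovations.} Index the innovations of the units in the block by $m=(i,s)$, and write $V=\sum_m\xi_ma_mq_m'$ with $a_m\in\mathbb R^D$ and $q_m\in\mathbb R^d$. If $n\ge\ell$, $a_m$ is the coordinate vector of unit $i$ and $q_m=(c_{i,t,s})_t$. If $n<\ell$, the roles are reversed. Put
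\[
p_m=Q'a_m/\eta,\qquad P_m=\sym(p_mq_m'),\qquad\omega_m=\|p_m\|\|q_m\|,
\]
so that $S^0=\sum_m\xi_mP_m$. For any complex numbers $z_t$, the Cauchy--Schwarz inequality gives
\[
\sum_s\Big|\sum_tc_{i,t,s}z_t\Big|^2\le\sigma\sum_s\sum_t|c_{i,t,s}||z_t|^2\le\sigma^2\sum_t|z_t|^2 .
\]
Summing over units, $\sum_m|a_m'Bq_m|^2\le\sigma^2\|B\|^2$ for every complex $D\times d$ matrix $B$. Since $\|Q\|^2\le K^2Dd$, it follows that for every complex $d\times d$ matrix $H$,
\begin{equation}\label{eq:s2}
\sum_m|p_m'Hq_m|^2\le\sigma^2\|QH\|^2/\eta^2\le\tau^2\|H\|_{op}^2 .
\end{equation}
Sum the first inequality over the $d^2$ matrices $H$ that have one entry equal to one and the rest zero. This gives $\sum_m\omega_m^2\le\sigma^2d\|Q\|^2/\eta^2\le\tau^2d$. As $E\|S^0\|^2\le\sum_m\omega_m^2$, (a) follows.

Let $Q_{(1)},\dots,Q_{(D)}$ be the rows of $Q$, so that $\sum_l\|Q_{(l)}\|^4\le K^4Dd^2$. If $n\ge\ell$, then $\|Q'a_m\|=\|Q_{(i)}\|$ and $\sum_s\|q_m\|^4\le\sigma^2\sum_s\|q_m\|^2\le\sigma^4d$. If $n<\ell$, then $\|q_m\|=1$, and H\"older's inequality gives $\|Q'a_m\|^4\le\sigma^3\sum_t|c_{i,t,s}|\|Q_{(t)}\|^4$, which we sum over $s$ and over the $d$ units. In both cases,
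\begin{equation}\label{eq:s4}
\sum_m\omega_m^4\le\frac{\sigma^4d}{\eta^4}\sum_l\|Q_{(l)}\|^4\le\tau^4\frac dD\le\tau^4 .
\end{equation}

\emph{Step 2: Derivatives.} Fix $m$ and a symmetric $S$. Let $f(x)=\phi(S+xP_m)$ and $H=(I_d+\mathrm i(S+xP_m))^{-1}$, where $\mathrm i^2=-1$. Then $H'=H$, $\|H\|_{op}\le1$ and $dH/dx=-\mathrm iHP_mH$. Because $\arctan\mu=\operatorname{Im}\log(1+\mathrm i\mu)$,
\[
|f^{(l)}(x)|\le(l-1)!\,\big|\tr[(HP_m)^l]\big|\qquad\text{for } l\ge1 .
\]
Put $\chi=p_m'Hq_m$ and $\nu^2=(p_m'Hp_m)(q_m'Hq_m)$, so that $|\chi|,|\nu|\le\omega_m$. The powers of $HP_m$ have the same traces as those of
\[
\frac12\begin{pmatrix}\chi&q_m'Hq_m\\ p_m'Hp_m&\chi\end{pmatrix},
\]
whose eigenvalues are $(\chi\pm\nu)/2$. The first four traces are therefore $\chi$, $(\chi^2+\nu^2)/2$, $(\chi^3+3\chi\nu^2)/4$ and $(\chi^4+6\chi^2\nu^2+\nu^4)/8$. Hence
\begin{equation}\label{eq:der}
|f'|\le|\chi|,\quad|f''|\le\omega_m^2,\quad|f'''|\le2|\chi|\omega_m^2,\quad|f''''|\le6\omega_m^4,\quad|d\chi/dx|\le\omega_m^2 .
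\end{equation}

Now take $S=S^0-\xi_mP_m$, and let $\chi_m^\circ$ and $\chi_m$ be the values of $\chi$ at $x=0$ and $x=\xi_m$. Then $\chi_m^\circ$ is independent of $\xi_m$, and $|\chi_m^\circ|\le|\chi_m|+|\xi_m|\omega_m^2$. All the $\chi_m$ are computed from the same matrix $H=(I_d+\mathrm iS^0)^{-1}$, so \eqref{eq:s2} and \eqref{eq:s4} give
\begin{equation}\label{eq:loo}
\sum_mE|\chi_m^\circ|^2\le2\tau^2+2\tau^4 .
\end{equation}

\emph{Step 3: Variance.} By the Efron--Stein inequality (Boucheron et al., 2013, Theorem 3.1), a function $Z$ of independent variables has variance at most $\sum_mE(Z-Z_m)^2$, for any $Z_m$ that does not depend on the $m$-th variable. Taking $Z_m=\phi(S^0-\xi_mP_m)$ and using Taylor's theorem,
\[
\operatorname{var}\phi(S^0)\le\sum_mE\big(|\xi_m||\chi_m^\circ|+\tfrac12\xi_m^2\omega_m^2\big)^2\le2\sum_mE|\chi_m^\circ|^2+\tfrac12\sum_m\omega_m^4\le5(\tau^2+\tau^4).
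\]

\emph{Step 4: Symmetry.} Let the $\zeta_m$ be independent of each other and of the innovations, and equal to $-1$ with probability $u$ and to $1$ otherwise. Let $S^{[u]}=\sum_m\zeta_m\xi_mP_m$ and $\Psi(u)=E\psi(\phi(S^{[u]}))$. The quantity in (c) is $|\Psi(1)-\Psi(0)|$. The function $\Psi$ is a polynomial, and by the product rule
\[
\Psi'(u)=\sum_mE[F_m(-\xi_m)-F_m(\xi_m)],\qquad F_m(x)=\psi\big(\phi(S^{[u]}-\zeta_m\xi_mP_m+xP_m)\big).
\]
The random function $F_m$ is independent of $\xi_m$. The variables $\zeta_m\xi_m$ satisfy the same assumptions as the $\xi_m$, so \eqref{eq:loo} holds with $\chi_m^\circ$ computed from $S^{[u]}$. By the chain rule and \eqref{eq:der},
\[
|F_m'''(0)|\le(1+3+2)A|\chi_m^\circ|\omega_m^2,\qquad|F_m''''|\le(1+6+3+8+6)A\omega_m^4=24A\omega_m^4 .
\]
Therefore $F_m(x)-F_m(-x)$ differs from $2F_m'(0)x$ by at most $2A|\chi_m^\circ|\omega_m^2|x|^3+2A\omega_m^4x^4$. Since $E\xi_m=0$, the Cauchy--Schwarz inequality, \eqref{eq:s4} and \eqref{eq:loo} yield
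\begin{align*}
|\Psi'(u)|&\le2A\sum_m\big(\omega_m^2E|\chi_m^\circ|+\omega_m^4\big)\\
&\le2A\big(\tau^2\sqrt{2\tau^2+2\tau^4}+\tau^4\big)\sqrt{d/D}\le5A(\tau^3+\tau^4)\sqrt{d/D}.
\end{align*}
This proves (c). Taking $\psi(x)=x$ bounds $|E\phi(S^0)|$, and together with (b) this gives the last claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:reg}]
The first claim of (a) is immediate, because $M_g=I_D$. For the second, Markov's inequality shows that each group violates the moment bound with conditional probability at most $3^{-50}$. Apply \eqref{eq:bin2} and \eqref{eq:union}.

For (b), condition on $(w^\circ,x)$, and let $Z_g$ be the block of $z$. Let $M_g^\circ$ project off the columns of the blocks of both $w^\circ$ and the controls. Its rank is at least $D-(p_x+1)d\ge3D/4$, and
\[
\tilde W_g'\tilde W_g\succeq W_g'M_g^\circ W_g=\sigma_0^2Z_g'M_g^\circ Z_g .
\]
The smallest singular value of an $m\times d$ standard normal matrix is below $\sqrt m-\sqrt d-t$ with probability at most $e^{-t^2/2}$ (Davidson and Szarek, 2001, Theorem II.13). Take $m\ge3D/4$, $d\le D/4$ and $t=\sqrt D/10$. All singular values of $\tilde W_g$ are then at least $\sigma_0\sqrt D/4$, except with probability $e^{-D/200}$. This is at most $3^{-50}$ when $D\ge d\ge d_0$ for an absolute $d_0$. The groups are conditionally independent, so \eqref{eq:bin2} and \eqref{eq:union} apply again.
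\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exact} and Corollary \ref{c:test}]
Fix a window $I$ in regime $j$ and condition on $\F_j$. By \eqref{eq:key} and Lemma \ref{l:det}(b),
\begin{equation}\label{eq:imp}
\pm\Phi_g(\delta_j)>\pi(R+1)\quad\text{implies}\quad\pm\phi(S_g^0)>\pi .
\end{equation}
Each $Q_g$ is $\F_j$-measurable and the groups are disjoint, so the $\phi(S_g^0)$ are independent. Each is an odd function of $V_g$, and $V_g$ has the same distribution as $-V_g$. The events on the right of \eqref{eq:imp} thus have probability at most $1/2$. Applying \eqref{eq:bin1} to each sign gives $P(\delta_j\notin\CI_I)\le2e^{-G/4}$. By \eqref{eq:union}, these probabilities sum to at most $\alpha$, which proves the theorem.

On $\mathcal A$, each reported set contains a break date. The sets are disjoint, so $\hat k\le k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:skew}]
Fix a smooth $\psi:\mathbb R\to[0,1]$ that equals zero on $(-\infty,0]$ and one on $[\pi,\infty)$, and let $A$ bound its first four derivatives. Since $\psi(x)+\psi(-x)\le1$, Lemma \ref{l:prob}(c) shows that a block satisfying the moment bound has
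\begin{equation}\label{eq:half}
P(\pm\phi(S_g^0)>\pi\mid\F_j)\le E[\psi(\pm\phi(S_g^0))\mid\F_j]\le\tfrac12+\tfrac52A(\tau^3+\tau^4)\sqrt{d/D}.
\end{equation}
We have $d/D\le\rho$. Moreover, $\ell\lambda(\ell)\le T\log(2/\alpha)+T/e\le2T\log(2/\alpha)$, so \eqref{eq:union} gives $d/D\le\ell/n\le40(T/N)\log(2/\alpha)$. For small enough $c_0$, the right-hand side of \eqref{eq:half} is therefore at most $0.52$.

The event that (R1) holds for the window $I$ is $\F_j$-measurable. On this event, the average over $g$ of the probabilities in \eqref{eq:half} is at most $0.52+1/50=0.54$. By \eqref{eq:imp} and \eqref{eq:bin1}, $P(\{\delta_j\notin\CI_I\}\cap\Reg)\le2e^{-G/4}$. Sum over windows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:length}]
By Lemma \ref{l:prob} and Markov's inequality, there is an $a\ge1$, depending only on $\tau$, such that a block satisfying the moment bound has
\begin{equation}\label{eq:tame}
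|\phi(S_g^0)|\le a\qquad\text{and}\qquad\|S_g^0\|\le a\sqrt d
\end{equation}
with conditional probability at least $1-3^{-50}$. By \eqref{eq:bin2} and \eqref{eq:union}, outside an event of probability at most $\alpha/2$, every window within a regime has fewer than $G/50$ blocks that satisfy the moment bound but violate \eqref{eq:tame}. We work outside that event and on $\Reg$.

Put $B=1+(a/\sqrt\kappa+1)^2$, and consider a window $I$ in regime $j$ for which
\begin{equation}\label{eq:t}
d\ge d_0\qquad\text{and}\qquad t:=\frac{B(2\pi(R+1)+a)}{\kappa d}\le1 .
\end{equation}
At least $47G/50>7G/8$ of its blocks satisfy both \eqref{eq:tame} and the singular value condition in (R2). For such a block, $\tilde W_g'\tilde W_g\succeq\kappa^2D\,\Pi$ for an orthogonal projector $\Pi$ of rank $m\ge\kappa d$, and $\|S_g^0\|\le(a/\sqrt\kappa)\sqrt m$. Let
\[
r_I=\frac{t\eta}{\kappa^2D}=\frac{\eta_0B(2\pi(R+1)+a)}{\kappa^3\sqrt{Dd}} .
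\]
If $b\le\delta_j-r_I$, then \eqref{eq:key} and the three parts of Lemma \ref{l:det} give
\[
\Phi_g(b)\ge\phi(S_g^0+t\Pi)-\pi R\ge-a+\frac{\kappa dt}B-\pi R=\pi(R+2).
\]
Hence $b\notin\CI_I$. The same argument applied to $-S_g(b)$ excludes $b\ge\delta_j+r_I$.

Finally, a segment $J$ with $|J|\ge2$ contains a window whose length $\ell$ satisfies $|J|/4<\ell\le|J|/2$, and then $\lambda(\ell)\le3\lambda(|J|)$. For large $C_1$, the hypotheses and \eqref{eq:union} give $\min\{n,\ell\}\ge C_1(R+1)/60$ and $d\ge\lfloor\rho\min\{n,\ell\}\rfloor\ge\rho\min\{n,\ell\}/2$. Thus \eqref{eq:t} holds, and
\[
Dd\ge\frac{\rho n\ell}2\ge\frac{\rho N|J|}{480\lambda(|J|)} .
\]
It follows that $r_I\le r(|J|)$ for large $C_1$. Since $\CI(J)\subset\CI_I$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:date}]
Take $C_2=321C_1^2$. By Theorems \ref{t:exact}--\ref{t:length}, with probability at least $P(\Reg)-2\alpha$, both $\mathcal A$ and the conclusion of Theorem \ref{t:length} hold. The condition on $N$ in Theorem \ref{t:length} is met by every segment, because $\lambda(\ell)\le\log(2T/\alpha)$.

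Let break $j$ be detectable, and let $h_j$ be the smallest integer $h\ge C_1(R+1)$ with $2r(h)<|\Delta_j|$. The integer $h=\lfloor L_j/8\rfloor$ satisfies $h\ge L_j/16\ge C_1(R+1)$ and $\lambda(h)\le5\lambda(L_j)$, so that
\[
4r(h)^2\le\frac{320C_1^2(R+1)^2\lambda(L_j)}{NL_j}<\Delta_j^2 .
\]
Hence $h_j\le L_j/8$. By minimality,
\begin{equation}\label{eq:h}
h_j\le1+C_1(R+1)+\frac{4C_1^2(R+1)^2\log(2T/\alpha)}{N\Delta_j^2}.
\end{equation}

By Theorem \ref{t:length}, the two halves of $J^*=\{T_j-h_j+1,\dots,T_j+h_j\}$ have disjoint intervals, so $J^*$ is significant. The algorithm either keeps $J^*$ or has already kept a segment that conflicts with it. In either case, there is a kept $J$ with $|J|\le2h_j$ such that $B(J)$ meets $B(J^*)$. Every date in $B(J)$ is less than $3h_j<L_j$ away from $T_j$, so $B(J)$ contains no other break. On $\mathcal A$ it contains some break, which must be $T_j$. Together with \eqref{eq:h}, this proves (a).

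If all breaks are detectable, then (a) gives $\hat k\ge k$, and $\mathcal A$ gives $\hat k\le k$. Thus $T_j\in\hat B_j$ for every $j$, and $\hat J_j$ lies within regime $j$. With $h_0=h_{k+1}=0$, it omits at most $2h_{j-1}+2h_j\le(T_j-T_{j-1})/2$ dates of that regime. Hence $|\hat J_j|\ge C_1(R+1)$ and $r(|\hat J_j|)\le2r(T_j-T_{j-1})$. Part (b) now follows from $\mathcal A$ and Theorem \ref{t:length}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lower}]
We start with (b). Suppose that the paths differ only on a set $\mathcal T$ of at most $R$ dates. Data from $P_{\mathbf b}$ satisfy
\[
y_{i,t}=w_{i,t}b_t^*+e_{i,t}^*,\qquad e_{i,t}^*=w_{i,t}(b_t-b_t^*)+e_{i,t}.
\]
The first term of $e^*_{i,t}$ vanishes outside $\mathcal T$, so it forms a matrix of rank at most $R$, and (E) holds with noise $e_{i,t}$. Model (W) holds with interactive effects $w_{i,t}1(t\in\mathcal T)$ and noise $w_{i,t}1(t\notin\mathcal T)$, the latter being independent of the former and of $e^*$. This is an admissible process with slopes $\mathbf b^*$ whose data have distribution $P_{\mathbf b}$.

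In the other case, the Kullback--Leibler divergence between $P_{\mathbf b}$ and $P_{\mathbf b^*}$ is $N\|\mathbf b-\mathbf b^*\|^2/2\le1/8$, and Pinsker's inequality gives the claim.

For (a), let $M=\lfloor T/L\rfloor-1\ge T/(3L)$. For $m=1,\dots,M$, let $\mathbf b^m$ equal $\Delta$ on $\{(m-1)L+1,\dots,mL\}$ and zero elsewhere. All regimes of these paths have length at least $L$. If $L\le R$, the construction above shows that $P_{\mathbf b^1}$ is also generated by an admissible process without breaks, so the power against it is at most $\alpha$.

Otherwise we use the usual mixture argument for scan problems (see Chan and Walther, 2013). Since $N\ge\log(2T)$, we have $\Delta^2\le1/48$. Under $P_{\mathbf 0}$, the likelihood ratios of the $P_{\mathbf b^m}$ are independent with mean one and second moment
\[
(1-2\Delta^2)^{-NL/2}\le e^{2NL\Delta^2}\le(2T/L)^{1/24}\le1+\frac T{12L}\le1+\frac M4 .
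\]
Their average thus has variance at most $1/4$. The uniform mixture of the $P_{\mathbf b^m}$ is therefore within total variation distance $1/4$ of $P_{\mathbf 0}$, and the average power is at most $\alpha+1/4$.
\end{proof}

\section*{References}
\begin{description}
\item Abadie, A., A. Agarwal, R. Dwivedi and A. Shah (2024). Doubly Robust Inference in Causal Latent Factor Models. arXiv:2402.11652.
\item Arkhangelsky, D., and G. W. Imbens (2022). Doubly Robust Identification for Causal Panel Data Models. \emph{Econometrics Journal} \textbf{25}, 649--674.
\item Armstrong, T. B., M. Weidner and A. Zeleneev (2022). Robust Estimation and Inference in Panels with Interactive Fixed Effects. arXiv:2210.06639.
\item Bahadur, R. R., and L. J. Savage (1956). The Nonexistence of Certain Statistical Procedures in Nonparametric Problems. \emph{Annals of Mathematical Statistics} \textbf{27}, 1115--1122.
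\item Bai, J. (2009). Panel Data Models with Interactive Fixed Effects. \emph{Econometrica} \textbf{77}, 1229--1279.
\item Bai, J., and P. Perron (1998). Estimating and Testing Linear Models with Multiple Structural Changes. \emph{Econometrica} \textbf{66}, 47--78.
\item Bai, Z., and J. W. Silverstein (2010). \emph{Spectral Analysis of Large Dimensional Random Matrices}, 2nd edition. Springer.
\item Baltagi, B. H., Q. Feng and C. Kao (2016). Estimation of Heterogeneous Panels with Structural Breaks. \emph{Journal of Econometrics} \textbf{191}, 176--195.
\item Boucheron, S., G. Lugosi and P. Massart (2013). \emph{Concentration Inequalities}. Oxford University Press.
\item Chan, H. P., and G. Walther (2013). Detection with the Scan and the Average Likelihood Ratio. \emph{Statistica Sinica} \textbf{23}, 409--428.
\item Chatterjee, S. (2006). A Generalization of the Lindeberg Principle. \emph{Annals of Probability} \textbf{34}, 2061--2076.
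\item Davidson, K. R., and S. J. Szarek (2001). Local Operator Theory, Random Matrices and Banach Spaces. In \emph{Handbook of the Geometry of Banach Spaces}, Volume 1, 317--366. North-Holland.
\item Ditzen, J., Y. Karavias and J. Westerlund (2022). Multiple Structural Breaks in Interactive Effects Panel Data and the Impact of Quantitative Easing on Bank Lending. arXiv:2211.06707.
\item Frick, K., A. Munk and H. Sieling (2014). Multiscale Change Point Inference. \emph{Journal of the Royal Statistical Society, Series B} \textbf{76}, 495--580.
\item Fryzlewicz, P. (2024). Narrowest Significance Pursuit: Inference for Multiple Change-Points in Linear Models. \emph{Journal of the American Statistical Association} \textbf{119}, 1633--1646.
\item Greenaway-McGrevy, R., C. Han and D. Sul (2012). Asymptotic Distribution of Factor Augmented Estimators for Panel Regression. \emph{Journal of Econometrics} \textbf{169}, 48--53.
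\item Halkiewicz, S. M. S. (2026). Exact Inference in Fixed-Effect Regressions with Concentrated Identifying Variation. arXiv:2608.04839.
\item Hartigan, J. A. (1969). Using Subsample Values as Typical Values. \emph{Journal of the American Statistical Association} \textbf{64}, 1303--1317.
\item Hoeffding, W. (1963). Probability Inequalities for Sums of Bounded Random Variables. \emph{Journal of the American Statistical Association} \textbf{58}, 13--30.
\item Juodis, A., and M. Weidner (2026). Factor-Augmented Panel Regressions and Variance-Weighted Treatment Effects. arXiv:2604.18078.
\item Karavias, Y., P. K. Narayan and J. Westerlund (2023). Structural Breaks in Interactive Effects Panels and the Stock Market Reaction to COVID-19. \emph{Journal of Business \& Economic Statistics} \textbf{41}, 653--666.
\item Kuchibhotla, A. K., S. Balakrishnan and L. Wasserman (2024). The HulC: Confidence Regions from Convex Hulls. \emph{Journal of the Royal Statistical Society, Series B} \textbf{86}, 586--622.
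\item Lei, L., and P. J. Bickel (2021). An Assumption-Free Exact Test for Fixed-Design Linear Models with Exchangeable Errors. \emph{Biometrika} \textbf{108}, 397--412.
\item Li, D., J. Qian and L. Su (2016). Panel Data Models with Interactive Fixed Effects and Multiple Structural Breaks. \emph{Journal of the American Statistical Association} \textbf{111}, 1804--1819.
\item Pesaran, M. H. (2006). Estimation and Inference in Large Heterogeneous Panels with a Multifactor Error Structure. \emph{Econometrica} \textbf{74}, 967--1012.
\item Robertson, D., and V. Sarafidis (2015). IV Estimation of Panels with Factor Residuals. \emph{Journal of Econometrics} \textbf{185}, 526--541.
\item Shah, R. D., and P. B\"uhlmann (2023). Double-Estimation-Friendly Inference for High-Dimensional Misspecified Models. \emph{Statistical Science} \textbf{38}, 68--91.
\item Verzelen, N., M. Fromont, M. Lerasle and P. Reynaud-Bouret (2023). Optimal Change-Point Detection and Localization. \emph{Annals of Statistics} \textbf{51}, 1586--1610.
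\item Zhu, Y. (2019). How Well Can We Learn Large Factor Models without Assuming Strong Factors? arXiv:1910.10382.
\end{description}

\end{document}
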